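\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\n}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Three-dimensional axisymmetric MHD system]{Global regularity of the three-dimensional axisymmetric magnetohydrodynamics system with zero dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the three-dimensional magnetohydrodynamics system with no viscosity and with magnetic diffusion $(-\Delta)^{\beta}$. For axisymmetric data of any size whose velocity and magnetic field both have no swirl, we prove global regularity for every $\beta\geq\frac54$. The endpoint $\frac54$ is the energy-critical exponent. Arbitrary axisymmetric data are also allowed if a hyperviscosity acts on the swirl component of the velocity alone.
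\end{abstract}

\section{Introduction and statement of results}

This paper is about the magnetohydrodynamics (MHD) system in $\R^3$,
\begin{equation}\label{mhd}
\begin{cases}
\partial_t u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi+\nu\Lambda^{2\alpha}u=0,\\
\partial_t b+(u\cdot\nabla)b-(b\cdot\nabla)u+\eta\Lambda^{2\beta}b=0,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)(x,0)=(u_0,b_0)(x).
\end{cases}
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field, $\pi$ the pressure, $\nu\geq0$, $\eta>0$, and $\Lambda=(-\Delta)^{1/2}$. Classical MHD is the case $\alpha=\beta=1$, and $\beta=2$ is the hyper-resistivity used in plasma physics. Our main interest is in $\nu=0$.

Scaling indicates how much diffusion is needed. If $\nu=0$, the map
\[
(u,b)(x,t)\mapsto\lambda^{2\beta-1}(u,b)(\lambda x,\lambda^{2\beta}t)
\]
takes solutions to solutions. In dimension $N$ it preserves the $L^2$-norm exactly when $\beta=\frac12+\frac N4$. The critical exponent is thus $1$ in the plane and $\frac54$ in space.

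In the plane, a little more than critical diffusion makes viscosity unnecessary. Yamazaki \cite{Y1} proved global regularity for $\nu=0$, $\beta>\frac32$. Cao, Wu and Yuan \cite{CWY} and Jiu and Zhao \cite{JZ} reached $\beta>1$, and logarithmic refinements are in \cite{Ag,Ye}. The planar problem with only horizontal dissipation and diffusion was recently solved by Li and Ye \cite{LY}.

In space, Wu \cite{W1,W2} proved global regularity for $\nu>0$, $\alpha\geq\frac54$, $\beta>0$, $\alpha+\beta\geq\frac52$. See \cite{W2,Y2} for logarithmic improvements and for zero diffusivity, and \cite{YJW} for directional hyperdissipation. In all these results every component of the velocity carries a dissipation of essentially the critical order. It was observed in \cite[Remark 1.1]{Y1} that the planar argument for zero dissipation does not reach higher dimensions. Since $b=0$ gives the Euler equations, it is natural to pose the question in a class where Euler flows are known to be regular.

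Let $(r,\theta,z)$ be cylindrical coordinates. A field $f=f^re_r+f^\theta e_\theta+f^ze_z$ is \emph{axisymmetric} if its three components do not depend on $\theta$. It is \emph{poloidal} if in addition $f^\theta=0$, and \emph{toroidal} if instead $f^r=f^z=0$. Poloidal Euler flows are globally regular because the vorticity divided by $r$ is transported \cite{UY,SY}. The MHD system keeps $u$ poloidal in two situations.

In the first, $b$ is toroidal. Then $b^\theta/r$ obeys a maximum principle when $\beta=1$, and global regularity was proved by Lei \cite{Lei} with viscosity and by Hassainia \cite{Ha} without it.

In the second, $b$ is poloidal. This is the direct analogue of the planar system, but the field lines are now stretched along the axis and the planar $H^1$-bound is lost. We know of no global regularity result for general large data in this class with $\alpha<\frac54$, for any $\beta$, even when $\nu>0$. We show that no viscosity is needed, down to and including the critical exponent.

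\begin{theorem}\label{T1}
Let $\eta>0$, $\beta\geq\frac54$, $\nu\geq0$, $\alpha\in[0,1]$ and $s>\frac52$. For all divergence-free poloidal $u_0,b_0\in H^s(\R^3)$, system \eqref{mhd} has a unique global solution with
\[
u\in C([0,\infty);H^s),\qquad b\in C([0,\infty);H^s)\cap L^2_{\rm loc}([0,\infty);H^{s+\beta}).
\]
It stays poloidal, and on each finite time interval these norms are bounded independently of $\nu$ and $\alpha$.
\end{theorem}

For general axisymmetric data it suffices to dissipate one component of the velocity. Consider
\begin{equation}\label{mhd2}
\begin{cases}
\partial_t u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi+\nu\Lambda^{2\alpha}(u^\theta e_\theta)=0,\\
\partial_t b+(u\cdot\nabla)b-(b\cdot\nabla)u+\eta\Lambda^{2\beta}b=0,\qquad \nabla\cdot u=\nabla\cdot b=0.
\end{cases}
\end{equation}

\begin{theorem}\label{T2}
Let $\nu,\eta>0$, $\alpha,\beta\geq\frac54$ and $s>\frac52$. For all divergence-free axisymmetric $u_0,b_0\in H^s(\R^3)$, system \eqref{mhd2} has a unique global axisymmetric solution with
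\[
u,b\in C([0,\infty);H^s),\quad u^\theta e_\theta\in L^2_{\rm loc}([0,\infty);H^{s+\alpha}),\quad b\in L^2_{\rm loc}([0,\infty);H^{s+\beta}).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The strategy is that of \cite{Y1}. After taking the curl, the vorticity is transported and is forced only through $b$. One extracts as much regularity of $b$ as the diffusion gives, and inserts it into $L^p$-estimates of the transport equation. We run this scheme first for the vorticity divided by $r$, and then for the vorticity itself.
\item Two obstacles have no planar counterpart. First, for $\beta>1$ the commutator of $\Lambda^{2\beta}$ with $1/r$ has no evident sign. Lemma \ref{Ltor} avoids it by writing the diffusion of a toroidal field as a triangular system. It is a parabolic relative of the formulas for $u^r/r$ in \cite{HR,MZ}. Second, this device gives up the cancellation in the transport term, which has critical size when $\beta=\frac54$. The weighted inequality \eqref{w1} supplies the missing smallness.
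\item We prove nothing for $\beta<\frac54$. In particular the classical case $\alpha=\beta=1$ with a poloidal magnetic field is not settled here. The restriction $\alpha\leq1$ in Theorem \ref{T1} comes from Lemma \ref{Lpos}.
\end{enumerate}
\end{remark}

Section 2 collects notation and lemmas, and Sections 3 and 4 prove the two theorems. The lemmas that are not quoted from the literature are proved in the Appendix.

\section{Preliminary}

We write $\n{\cdot}_p$ for the norm of $L^p(\R^3)$, $H^\infty=\bigcap_mH^m$, and $A\lesssim B$ for $A\leq cB$. We also set
\[
x^\perp=(-x_2,x_1,0)=re_\theta,\qquad \Delta_h=\partial_1^2+\partial_2^2.
\]
The embeddings
\begin{equation}\label{sob}
H^{\frac54}\subset L^{12},\qquad H^{\frac14}\subset L^{\frac{12}5},\qquad L^{\frac{12}7}\subset H^{-\frac14}
\end{equation}
are used throughout.

Division by $r$ is expressed through the average
\[
\cH g(x)=\int_0^1g(\lambda x_1,\lambda x_2,z)\,\lambda\,d\lambda.
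\]
For $\lambda\leq1$ the dilation under the integral has norm $\lambda^{-2/p}$ on $L^p$, and norm at most $\lambda^{-1}$ on $H^\sigma$, $\sigma\geq0$. Minkowski's inequality therefore gives
\begin{equation}\label{H}
\n{\cH g}_p\lesssim\n g_p,\quad \n{\nabla\cH g}_p\lesssim\n{\nabla g}_p\quad(p>1),\qquad \n{\cH g}_{H^\sigma}\leq\n g_{H^\sigma}.
\end{equation}
For a smooth axisymmetric field $f$ and a smooth function $g=g(r,z)$, integration in $r$ shows that
\begin{equation}\label{divr}
\frac{f^\theta}r=\cH(\partial_1f_2-\partial_2f_1),\qquad \frac{f^r}r=\cH(\partial_1f_1+\partial_2f_2),\qquad\frac{\partial_rg}r=\cH\Delta_hg.
\end{equation}
In particular a toroidal field in $H^\infty$ has the form $x^\perp\varphi$ with $\varphi\in H^\infty$, and $\n\varphi_{H^\sigma}\lesssim\n{x^\perp\varphi}_{H^{\sigma+1}}$.

The inequalities in the first lemma are classical (see \cite{BCD,KP,BKM}). Item (2) is the planar Hardy inequality applied for each fixed $z$.

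\begin{lemma}\label{Lcl}
\begin{enumerate}
\item If $\dv f=0$ and $1<p<\infty$, then $\n{\nabla f}_p\lesssim\n{\curl f}_p$.
\item If $0<\sigma<1$, then $\n{r^{-\sigma}f}_2\lesssim\n f_{\dot H^\sigma}$.
\item If $0<\sigma_1,\sigma_2<\frac32$, then $\n{fg}_{\dot H^{\sigma_1+\sigma_2-3/2}}\lesssim\n f_{\dot H^{\sigma_1}}\n g_{\dot H^{\sigma_2}}$.
\item If $s>0$, then
\[
\n{[(1-\Delta)^{s/2},f]\nabla g}_2\lesssim\n{\nabla f}_\infty\n g_{H^s}+\n f_{H^s}\n{\nabla g}_\infty.
\]
\item If $\dv f=0$ and $s>\frac52$, then
\[
\n{\nabla f}_\infty\lesssim1+\n f_2+(1+\n{\curl f}_\infty)\log(e+\n f_{H^s}).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Lheat}
Let $\kappa>0$, $\gamma\geq\frac54$ and $0<t\leq T$. The constants below depend on $\kappa,\gamma,T$.
\begin{enumerate}
\item If $\partial_tf+\kappa\Lambda^{2\gamma}f=h$, then
\[
\n{f(t)}_{H^\sigma}^2+\int_0^t\n f_{H^{\sigma+\gamma}}^2d\tau\lesssim\n{f(0)}_{H^\sigma}^2+\int_0^t\n h_{H^{\sigma-\gamma}}^2d\tau.
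\]
\item If $k\geq0$ and $1\leq p\leq q\leq\infty$, then
\[
\n{\nabla^ke^{-\kappa t\Lambda^{2\gamma}}f}_q+t\n{\nabla^k\Delta_h\Lambda^{2\gamma-2}e^{-\kappa t\Lambda^{2\gamma}}f}_q\lesssim t^{-\frac25(k+\frac3p-\frac3q)}\n f_p.
\]
\end{enumerate}
\end{lemma}

Item (1) is the standard energy estimate. In (2) the kernels at $t=1$ belong to $L^1\cap L^\infty$. One then rescales, applies Young's inequality and uses $\frac1{2\gamma}\leq\frac25$.

Now let $f\in H^\infty$ be poloidal and divergence-free. Write $\curl f=x^\perp\Omega$ and $U=f^r/r$. Since $r\Omega=\partial_zf^r-\partial_rf^z$, we have
\begin{equation}\label{grad}
\begin{aligned}
\partial_rf^r&=U+r\partial_rU,&\qquad\partial_zf^z&=-2U-r\partial_rU,\\
\partial_zf^r&=r\partial_zU,&\partial_rf^z&=r(\partial_zU-\Omega).
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{pt}
|\nabla f|\approx|U|+r|\nabla U|+r|\Omega|.
\end{equation}
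The next two lemmas use this notation.

\begin{lemma}[\cite{MZ,CFZ}]\label{LU}
For $1<p<\infty$, $\n{\nabla U}_p\lesssim\n\Omega_p$. Hence $\n U_6\lesssim\n\Omega_2$, and $\n U_\infty\lesssim\n\Omega_2+\n\Omega_p$ if $p>3$.
\end{lemma}

\begin{lemma}\label{Lw}
For $3<p\leq4$,
\begin{align}
\n{r^{-\frac12}f}_3&\lesssim\n f_2^{\frac12}\n\Omega_2^{\frac12},\label{w1}\\
\n{(1+r)^{-\frac12}f}_\infty&\lesssim\n f_2+\n\Omega_p,\label{w2}\\
\n f_\infty&\lesssim\n f_{H^{5/4}}+\n\Omega_p.\label{w3}
\end{align}
\end{lemma}

The following lemma says that dividing a toroidal field by $r$ costs none of the parabolic smoothing.

\begin{lemma}\label{Ltor}
Let $\kappa>0$, $\gamma\geq\frac54$ and $0<t\leq T$. Suppose that the toroidal field $x^\perp\varphi\in C^1([0,T];H^\infty)$ solves
\[
\partial_t(x^\perp\varphi)+\kappa\Lambda^{2\gamma}(x^\perp\varphi)=x^\perp h.
\]
\begin{enumerate}
\item For $\sigma\in\{0,1\}$,
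\[
\n{\varphi(t)}_{H^\sigma}^2+\int_0^t\n\varphi_{H^{\sigma+5/4}}^2d\tau\lesssim\n{\varphi(0)}_{H^\sigma}^2+\int_0^t\n h_{H^{\sigma-5/4}}^2d\tau.
\]
\item If $h=\dv G+g_1+g_2$ and $1<p_1,p_2\leq p<\infty$, then
\begin{align*}
\n{\nabla\varphi(t)}_p\lesssim{}&t^{-\frac25}\n{\varphi(0)}_p+\int_0^t(t-\tau)^{-\frac45}\n G_p\,d\tau\\
&+\sum_{i=1}^2\int_0^t(t-\tau)^{-\frac25(1+\frac3{p_i}-\frac3p)}\n{g_i}_{p_i}d\tau.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Lpos}
Let $\alpha\in[0,1]$, $2\leq p<\infty$, and let $w=x^\perp\Omega\in H^\infty$ be toroidal. Define $L_\alpha$ by $\Lambda^{2\alpha}w=x^\perp L_\alpha\Omega$. Then
\[
\int|w|^{p-2}w\cdot\Lambda^{2\alpha}w\geq0,\qquad\int|\Omega|^{p-2}\Omega\,L_\alpha\Omega\geq0.
\]
\end{lemma}

Finally we recall the local theory. For $s>\frac52$, the Friedrichs method and Lemma \ref{Lcl}(4) give a unique solution of \eqref{mhd} in $C([0,T^*);H^s)$, which continues as long as its $H^s$-norm stays bounded (cf.\ \cite[Chapter 3]{MB}). If the data are in $H^\infty$, the solution is in $C^1([0,T^*);H^\infty)$. Poloidal fields are those equivariant under all isometries fixing the axis pointwise, so uniqueness keeps the solution poloidal.

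The same construction applies to \eqref{mhd2} in the closed subspace of axisymmetric fields. There the map $u\mapsto u^\theta e_\theta$ equals $\frac12(u-Ru(R\,\cdot))$ with $R=\operatorname{diag}(1,-1,1)$. This is an orthogonal projection commuting with $\Lambda$ and with the Leray projection, so the dissipative term is nonnegative in every $H^s$.

\section{Proof of Theorem \ref{T1}}

We first take a poloidal solution with $H^\infty$ data on an interval $[0,T]$. Fix $p\in(3,4]$ such that $H^{s-2}\subset L^p$. In this section constants depend only on $\eta,\beta,s$ and on upper bounds for $T$ and $\n{(u_0,b_0)}_{H^s}$. The energy identity gives
\begin{equation}\label{en}
\sup_{[0,T]}\n{(u,b)}_2^2+\int_0^TA^2d\tau\lesssim1,\qquad A(t):=1+\n{b(t)}_{H^{5/4}}.
\end{equation}

Write
\[
w=\curl u=x^\perp\Omega,\qquad j=\curl b=x^\perp J,\qquad U=\frac{u^r}r,\qquad V=\frac{b^r}r.
\]
By \eqref{H} and \eqref{divr}, $\Omega(0)$ and $J(0)$ are bounded in $L^2\cap L^p$. We have $(w\cdot\nabla)u=Uw$ and $(j\cdot\nabla)b=Vj$. The curl of the first equation of \eqref{mhd} can therefore be written in either of the forms
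\begin{align}
\partial_tw+(u\cdot\nabla)w+\nu\Lambda^{2\alpha}w&=Uw+(b\cdot\nabla)j-Vj,\label{weq}\\
\partial_t\Omega+u\cdot\nabla\Omega+\nu L_\alpha\Omega&=b\cdot\nabla J.\label{Oeq}
\end{align}
By Lemma \ref{Lpos}, for $2\leq q<\infty$,
\begin{equation}\label{Oq}
\n{\Omega(t)}_q\leq\n{\Omega(0)}_q+\int_0^t\n{b\cdot\nabla J}_q\,d\tau.
\end{equation}

The $\theta$-component of $\curl((b\cdot\nabla)u-(u\cdot\nabla)b)$ is
\begin{align*}
b\cdot\nabla(r\Omega)-u\cdot\nabla(rJ)&+(\partial_ru^r-\partial_zu^z)(\partial_zb^r+\partial_rb^z)\\
&-(\partial_rb^r-\partial_zb^z)(\partial_zu^r+\partial_ru^z).
\end{align*}
We insert \eqref{grad} for $u$ and for $b$, and divide by $r$. This gives
\begin{equation}\label{jeq}
\partial_tj+\eta\Lambda^{2\beta}j=x^\perp(\dv G+g_1+g_2),\qquad G=b\,\Omega-uJ,
\end{equation}
where
\begin{align*}
g_1&=U(6\partial_zV-4J),\\
g_2&=-V(6\partial_zU-4\Omega)+2r\big[\partial_rU(2\partial_zV-J)-\partial_rV(2\partial_zU-\Omega)\big].
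\end{align*}
By \eqref{pt} applied to $b$,
\begin{equation}\label{g}
|g_1|\lesssim|U|(|\nabla V|+|J|)\lesssim r^{-1}|U||\nabla b|,\qquad|g_2|\lesssim(|\nabla U|+|\Omega|)|\nabla b|.
\end{equation}

The first proposition is the only step that is critical at $\beta=\frac54$. It needs no bound on $w$.

\begin{proposition}\label{P1}
We have
\[
\sup_{[0,T]}\big(\n\Omega_2^2+\n J_2^2\big)+\int_0^T\n J_{H^{5/4}}^2d\tau\lesssim1.
\]
\end{proposition}

\begin{proof}
We estimate the source in \eqref{jeq} in $H^{-5/4}$. By \eqref{sob},
\[
\n{\dv G}_{H^{-5/4}}\lesssim\n G_{12/7},\qquad\n{b\,\Omega}_{12/7}\leq\n b_{12}\n\Omega_2\lesssim A\n\Omega_2.
\]
Since $r|J|=|j|$, H\"older's inequality gives
\[
\n{r^{\frac12}J}_4\leq\n j_{12/5}^{\frac12}\n J_{12}^{\frac12}\lesssim\big(A\n J_{H^{5/4}}\big)^{\frac12}.
\]
Hence, by \eqref{w1} and \eqref{en},
\begin{equation}\label{uJ}
\n{uJ}_{12/7}\leq\n{r^{-\frac12}u}_3\n{r^{\frac12}J}_4\lesssim\big(A\n\Omega_2\n J_{H^{5/4}}\big)^{\frac12}.
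\end{equation}

Let $\phi\in H^{5/4}$. By \eqref{g}, Lemma \ref{Lcl}(2)--(3) and Lemma \ref{LU},
\begin{align*}
\Big|\int g_1\phi\Big|&\lesssim\n{r^{-\frac14}\nabla b}_2\n{r^{-\frac34}U\phi}_2\lesssim A\n U_{\dot H^1}\n\phi_{\dot H^{5/4}}\lesssim A\n\Omega_2\n\phi_{H^{5/4}},\\
\Big|\int g_2\phi\Big|&\lesssim\n\Omega_2\n{\nabla b}_{12/5}\n\phi_{12}\lesssim A\n\Omega_2\n\phi_{H^{5/4}}.
\end{align*}

Lemma \ref{Ltor}(1) with $\sigma=0$ now yields
\[
\n{J(t)}_2^2+\int_0^t\n J_{H^{5/4}}^2d\tau\lesssim1+\int_0^t\big(A^2\n\Omega_2^2+A\n\Omega_2\n J_{H^{5/4}}\big)d\tau.
\]
The last term is linear in $\n J_{H^{5/4}}$, so Young's inequality gives
\begin{equation}\label{J2}
\n{J(t)}_2^2+\int_0^t\n J_{H^{5/4}}^2d\tau\lesssim1+\int_0^tA^2\n\Omega_2^2d\tau.
\end{equation}

On the other hand,
\[
\n{b\cdot\nabla J}_2\leq\n b_{12}\n{\nabla J}_{12/5}\lesssim A\n J_{H^{5/4}}.
\]
From \eqref{Oq}, the Cauchy--Schwarz inequality, \eqref{en} and \eqref{J2} we obtain
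\[
\n{\Omega(t)}_2^2\lesssim1+\int_0^t\n J_{H^{5/4}}^2d\tau\lesssim1+\int_0^tA^2\n\Omega_2^2d\tau.
\]
Gronwall's inequality bounds $\n\Omega_2$, and \eqref{J2} gives the rest.
\end{proof}

We now return to the diffusion to gain integrability of $\nabla J$. This controls the stretching rate $U$.

\begin{proposition}\label{P2}
We have $\sup_{[0,T]}\big(\n\Omega_p+\n U_\infty\big)\lesssim1$.
\end{proposition}

\begin{proof}
Put $K=A+\n J_{H^{5/4}}$, which is bounded in $L^2(0,T)$ by Proposition \ref{P1}. By \eqref{w3},
\[
\n b_\infty\lesssim K.
\]
Let $\frac1q=\frac2p-\frac5{12}$, so that $4<q\leq12$. Then
\[
\n{(1+r)^{\frac12}J}_p\lesssim\n J_p+\n j_{12/5}^{\frac12}\n J_q^{\frac12}\lesssim K.
\]
Together with \eqref{w2}, these bounds give
\[
\n G_p\leq\n b_\infty\n\Omega_p+\n{(1+r)^{-\frac12}u}_\infty\n{(1+r)^{\frac12}J}_p\lesssim K(1+\n\Omega_p).
\]

Take $p_1=\frac32$ and $\frac1{p_2}=\frac1p+\frac5{12}$. By \eqref{g}, Lemma \ref{LU} applied to $u$ and to $b$, and Proposition \ref{P1},
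\[
\n{g_1}_{p_1}\lesssim\n U_6\n J_2\lesssim1,\qquad\n{g_2}_{p_2}\lesssim\n\Omega_p\n{\nabla b}_{12/5}\lesssim K\n\Omega_p.
\]
For both indices $\frac25(1+\frac3{p_i}-\frac3p)\leq\frac9{10}$. Thus Lemma \ref{Ltor}(2) gives
\[
\n{\nabla J(t)}_p\lesssim t^{-\frac25}+\int_0^t(t-\tau)^{-\frac9{10}}K(1+\n\Omega_p)\,d\tau.
\]
By Young's convolution inequality in time,
\[
\int_0^t\n{\nabla J}_p^2d\tau\lesssim1+\int_0^tK^2\n\Omega_p^2d\tau.
\]

Now \eqref{Oq} implies
\[
\n{\Omega(t)}_p^2\lesssim1+\int_0^t\n b_\infty^2d\tau\int_0^t\n{\nabla J}_p^2d\tau\lesssim1+\int_0^tK^2\n\Omega_p^2d\tau.
\]
We conclude by Gronwall's inequality and Lemma \ref{LU}.
\end{proof}

With $U$ bounded, the weight $1/r$ is no longer needed.

\begin{proposition}\label{P3}
We have
\[
\sup_{[0,T]}\n{(u,b)}_{H^1}^2+\int_0^T\n b_{H^{9/4}}^2d\tau\lesssim1.
\]
\end{proposition}

\begin{proof}
The source $N=(b\cdot\nabla)u-(u\cdot\nabla)b$ of the magnetic equation satisfies
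\[
\n N_{H^{-1/4}}\lesssim\n N_{12/7}\lesssim\n b_{12}\n{\nabla u}_2+\n u_6\n{\nabla b}_{12/5}\lesssim A\n w_2.
\]
By Lemma \ref{Lheat}(1) with $\sigma=1$,
\begin{equation}\label{b1}
\n{b(t)}_{H^1}^2+\int_0^t\n b_{H^{9/4}}^2d\tau\lesssim1+\int_0^tA^2\n w_2^2d\tau.
\end{equation}

The force $\mathcal F=(b\cdot\nabla)j-Vj$ in \eqref{weq} obeys
\begin{equation}\label{F}
|\mathcal F|\lesssim|b||\nabla^2b|+|\nabla b|^2,
\end{equation}
so $\n{\mathcal F}_2\lesssim A\n b_{H^{9/4}}$ by \eqref{sob}. The $L^2$-estimate of \eqref{weq} and Proposition \ref{P2} give
\[
\n{w(t)}_2\lesssim1+\int_0^t\big(\n w_2+A\n b_{H^{9/4}}\big)d\tau.
\]
Squaring and using \eqref{en} and \eqref{b1}, we find
\[
\n{w(t)}_2^2\lesssim1+\int_0^tA^2\n w_2^2d\tau.
\]
Gronwall's inequality and \eqref{b1} finish the proof.
\end{proof}

\begin{proposition}\label{P4}
We have
\[
\sup_{[0,T]}\n w_\infty+\int_0^T\n{\nabla b}_\infty^2d\tau\lesssim1.
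\]
\end{proposition}

\begin{proof}
By Proposition \ref{P3}, $u$ and $b$ are bounded in $L^6$. We write $N=\curl(u\times b)$ and apply Duhamel's formula and Lemma \ref{Lheat}(2) twice:
\begin{align*}
\n{b(t)}_\infty&\lesssim\n{b_0}_\infty+\int_0^t(t-\tau)^{-\frac45}\n{u\times b}_3d\tau\lesssim1,\\
\n{\nabla b(t)}_8&\lesssim\n{\nabla b_0}_8+\int_0^t(t-\tau)^{-\frac{17}{20}}\n{u\times b}_6d\tau\lesssim1.
\end{align*}
Also $\n u_\infty+\n{\nabla u}_8\lesssim1+\n w_8\lesssim1+\n w_\infty$. Hence $\n N_8\lesssim1+\n w_\infty$, and a third application gives
\[
\n{\nabla^2b(t)}_\infty\lesssim t^{-\frac25}\n{\nabla b_0}_\infty+\int_0^t(t-\tau)^{-\frac{19}{20}}(1+\n w_\infty)\,d\tau.
\]
Since $\n{\nabla b}_\infty^2\lesssim\n b_\infty\n{\nabla^2b}_\infty$, it follows from \eqref{F} that
\begin{equation}\label{Finf}
\int_0^t\big(\n{\mathcal F}_\infty+\n{\nabla b}_\infty^2\big)d\tau\lesssim\int_0^t\n{\nabla^2b}_\infty d\tau\lesssim1+\int_0^t\n w_\infty d\tau.
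\end{equation}

By \eqref{weq} and Lemma \ref{Lpos}, for $2\leq q<\infty$,
\[
\n{w(t)}_q\leq\n{w(0)}_q+\int_0^t\big(\n U_\infty\n w_q+\n{\mathcal F}_q\big)d\tau.
\]
We let $q\to\infty$ and use Proposition \ref{P2} and \eqref{Finf}. This gives $\n{w(t)}_\infty\lesssim1+\int_0^t\n w_\infty d\tau$. Gronwall's inequality and \eqref{Finf} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $Z=e+\n u_{H^s}^2+\n b_{H^s}^2$. In the $H^s$ energy estimate the top-order terms cancel because $u$ and $b$ are divergence-free. Lemma \ref{Lcl}(4)--(5) and Proposition \ref{P4} then give
\[
Z'+2\eta\n{\Lambda^\beta b}_{H^s}^2\lesssim(\n{\nabla u}_\infty+\n{\nabla b}_\infty)Z\lesssim(1+\n{\nabla b}_\infty)Z\log Z.
\]
Therefore
\begin{equation}\label{Hs}
\sup_{[0,T]}Z+\int_0^T\n b_{H^{s+\beta}}^2d\tau\lesssim1.
\end{equation}
So solutions with $H^\infty$ data are global.

For data in $H^s$, we mollify with a radial kernel, which preserves the symmetry. The corresponding global solutions satisfy \eqref{Hs} uniformly. Since $H^s\subset W^{1,\infty}$, the $L^2$-estimate for differences shows that they converge in $C([0,T];L^2)$, and that the limit agrees with the local solution wherever the latter exists. Thus the local solution satisfies \eqref{Hs}, and it is global. None of the constants depends on $\nu$ or $\alpha$.
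\end{proof}

\section{Proof of Theorem \ref{T2}}

We again begin with $H^\infty$ data and use the conventions of Section 3, except that constants may now depend on $\nu$ and $\alpha$. Split the unknowns into poloidal and toroidal parts:
\[
u=v+x^\perp F,\qquad b=B+x^\perp\Pi.
\]
The quantities $w,\Omega,U$ now refer to $v$, and $j,J,V$ refer to $B$. We collect the diffused fields in
\[
W=(x^\perp F,\;B,\;x^\perp\Pi),\qquad\Theta=(F,\Pi),\qquad A=1+\n W_{H^{5/4}}.
\]
The energy identity again gives \eqref{en}. For a toroidal field $x^\perp\varphi$ we have $|\varphi|+r|\nabla\varphi|\lesssim|\nabla(x^\perp\varphi)|$, so
\begin{equation}\label{Th}
\n\Theta_{12/5}+\n{r\nabla\Theta}_{12/5}\lesssim A.
\end{equation}

The poloidal part of the magnetic equation is $\partial_tB+\eta\Lambda^{2\beta}B=\curl(v\times B)$. Hence \eqref{jeq} holds with $(v,B)$ in place of $(u,b)$. The remaining equations are
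\begin{align}
&\partial_t\Omega+v\cdot\nabla\Omega=B\cdot\nabla J+\partial_z(F^2-\Pi^2),\label{O2}\\
&(\partial_t+\nu\Lambda^{2\alpha})(x^\perp F)=x^\perp h_1,\qquad h_1=B\cdot\nabla\Pi-v\cdot\nabla F+2V\Pi-2UF,\notag\\
&(\partial_t+\eta\Lambda^{2\beta})(x^\perp\Pi)=x^\perp h_2,\qquad h_2=B\cdot\nabla F-v\cdot\nabla\Pi.\notag
\end{align}

\begin{proposition}\label{P5}
We have
\[
\sup_{[0,T]}\big(\n\Omega_2+\n J_2+\n\Omega_p+\n U_\infty\big)+\int_0^T\big(\n J_{H^{5/4}}^2+\n\Theta_{H^{9/4}}^2\big)d\tau\lesssim1.
\]
\end{proposition}

\begin{proof}
Let $Y=\n\Omega_2+\n J_2$. By \eqref{Th},
\[
\n{r^{\frac12}\nabla\Theta}_4\leq\n{r\nabla\Theta}_{12/5}^{\frac12}\n{\nabla\Theta}_{12}^{\frac12}\lesssim\big(A\n\Theta_{H^{9/4}}\big)^{\frac12}.
\]
Applying \eqref{w1} and Lemma \ref{LU} to both $v$ and $B$, we get
\begin{align*}
\n{(h_1,h_2)}_{12/7}&\lesssim\n{r^{-\frac12}(v,B)}_3\n{r^{\frac12}\nabla\Theta}_4+\n{(U,V)}_6\n\Theta_{12/5}\\
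&\lesssim\big(AY\n\Theta_{H^{9/4}}\big)^{\frac12}+AY.
\end{align*}
Lemma \ref{Ltor}(1) with $\sigma=1$, \eqref{sob} and Young's inequality therefore give
\begin{equation}\label{Th2}
\int_0^t\n\Theta_{H^{9/4}}^2d\tau\lesssim1+\int_0^tA^2Y^2d\tau.
\end{equation}

Estimate \eqref{J2} still holds, since it used only \eqref{jeq} and \eqref{en}. The new term in \eqref{O2} satisfies
\[
\n{\partial_z(F^2-\Pi^2)}_2\lesssim\n\Theta_{12/5}\n{\nabla\Theta}_{12}\lesssim A\n\Theta_{H^{9/4}}.
\]
Hence
\[
\n{\Omega(t)}_2^2\lesssim1+\int_0^t\big(\n J_{H^{5/4}}^2+\n\Theta_{H^{9/4}}^2\big)d\tau.
\]
Combining this with \eqref{J2} and \eqref{Th2} gives $Y(t)^2\lesssim1+\int_0^tA^2Y^2d\tau$. Gronwall's inequality bounds $Y$, and then the two time integrals in the statement.

Finally,
\[
\n{\partial_z(F^2-\Pi^2)}_p\lesssim\n\Theta_\infty\n{\nabla\Theta}_p\lesssim\n\Theta_{H^{9/4}}^2,
\]
which is now bounded in $L^1(0,T)$. This term only adds a constant to the right side of \eqref{Oq} for $q=p$. The proof of Proposition \ref{P2} therefore applies to $(v,B)$ and bounds $\n\Omega_p$ and $\n U_\infty$.
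\end{proof}

\begin{proposition}\label{P6}
We have
\[
\sup_{[0,T]}\n w_\infty+\int_0^T\n{\nabla W}_\infty^2d\tau\lesssim1.
\]
\end{proposition}

\begin{proof}
Put $a=x^\perp F$ and $d=x^\perp\Pi$. In Cartesian form the components of $W$ solve
\begin{align*}
(\partial_t+\nu\Lambda^{2\alpha})a&=(B\cdot\nabla)d+(d\cdot\nabla)B-(v\cdot\nabla)a-(a\cdot\nabla)v,\\
(\partial_t+\eta\Lambda^{2\beta})B&=(B\cdot\nabla)v-(v\cdot\nabla)B,\\
(\partial_t+\eta\Lambda^{2\beta})d&=(B\cdot\nabla)a+(d\cdot\nabla)v-(v\cdot\nabla)d-(a\cdot\nabla)B.
\end{align*}
All four fields are divergence-free. So the source $N$ of this system is the divergence of a sum of terms of the form $v\otimes W$ and $W\otimes W$. Multiplying \eqref{O2} by $x^\perp$ gives
\[
\partial_tw+(v\cdot\nabla)w=Uw+\mathcal F,\qquad|\mathcal F|\lesssim|W||\nabla^2W|+|\nabla W|^2.
\]

As in Proposition \ref{P3},
\[
\n N_{12/7}\lesssim A(\n w_2+\n W_{H^1}),\qquad\n{\mathcal F}_2\lesssim A\n W_{H^{9/4}}.
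\]
Since $U$ is bounded, the same computation leads to
\[
\n{w(t)}_2^2+\n{W(t)}_{H^1}^2\lesssim1+\int_0^tA^2\big(\n w_2^2+\n W_{H^1}^2\big)d\tau.
\]
Thus $v$ and $W$ are bounded in $H^1$, and hence in $L^6$.

The first two Duhamel estimates of Proposition \ref{P4} now bound $\n W_\infty$ and $\n{\nabla W}_8$. Consequently $\n N_8\lesssim1+\n w_\infty$. The third estimate gives \eqref{Finf} with $W$ in place of $b$, and the $L^\infty$-estimate of $w$ closes as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Z=e+\n u_{H^s}^2+\n b_{H^s}^2$. By Proposition \ref{P6} and Lemma \ref{Lcl}(5) applied to $v$,
\[
\n{\nabla u}_\infty+\n{\nabla b}_\infty\lesssim\log Z+\n{\nabla W}_\infty.
\]
The $H^s$ energy estimate becomes
\[
Z'+2\nu\n{\Lambda^\alpha(u^\theta e_\theta)}_{H^s}^2+2\eta\n{\Lambda^\beta b}_{H^s}^2\lesssim(1+\n{\nabla W}_\infty)Z\log Z.
\]
This bounds all the norms in the theorem on $[0,T]$. Data in $H^s$ are handled by mollification, as in Section 3.
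\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{Lw}}

Inequality \eqref{w1} is invariant under $f\mapsto\mu f(\lambda\,\cdot)$, so we may assume $\n f_2=\n\Omega_2=1$. By Lemma \ref{LU}, $\n{\nabla U}_2\lesssim1$. Integration by parts in $r$ gives
\[
\n U_2^2=-\int f^r\partial_rU\,dx\lesssim1.
\]
It follows from \eqref{pt} that $\phi=f/(1+r)$ satisfies $\n\phi_{H^1}\lesssim1$.

On $\{r\geq1\}$ we have $r^{-1/2}|f|\lesssim|f|^{1/2}|\phi|^{1/2}$. The $L^3$-norm of the right side is at most $\n f_2^{1/2}\n\phi_6^{1/2}\lesssim1$.

On $\{r\leq1\}$ we have $|f|\leq2|\phi|$, and we use a case of the Hardy--Sobolev inequality (cf.\ \cite{BT}). Since $\dv e_r=r^{-1}$ and $\dv(r^{-1/2}e_r)=\frac12r^{-3/2}$,
\[
\int\frac{|\phi|^4}r\leq4\n\phi_6^3\n{\nabla\phi}_2\lesssim1,\qquad\int\frac{|\phi|^3}{r^{3/2}}\leq6\Big(\int\frac{|\phi|^4}r\Big)^{\frac12}\n{\nabla\phi}_2\lesssim1.
\]
This proves \eqref{w1}.

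For the pointwise bounds, let $m_\rho(g)$ be the average of $|g|$ over the ball of radius $\rho$ centered at a fixed point $x$. Let $\chi_\rho$ be the normalized indicator of the ball of radius $\rho$ centered at the origin, and let $\Gamma(y)=(4\pi|y|)^{-1}$. Since $-\Delta f=\curl\curl f$,
\[
f-\chi_\rho*f=(\Gamma-\chi_\rho*\Gamma)*\curl\curl f.
\]
By Newton's theorem the kernel $\Gamma-\chi_\rho*\Gamma$ is supported in $|y|\leq\rho$, and its gradient is $O(|y|^{-2})$. Hence, with $\rho_k=2^{-k}\rho$,
\begin{equation}\label{loc}
|f(x)|\lesssim m_\rho(f)+\sum_{k\geq0}\rho_k\,m_{\rho_k}(\curl f).
\end{equation}
The ball of radius $\rho$ about $x$ has at least $c(1+r/\rho)$ disjoint copies under rotation about the axis. If $|g|$ is invariant under these rotations, H\"older's inequality therefore gives
\begin{equation}\label{ring}
m_\rho(g)\lesssim\big(\rho^2(r+\rho)\big)^{-\frac1q}\n g_q.
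\end{equation}

If $r\leq1$, take $\rho=1$. On this ball $|\curl f|\leq2|\Omega|$. Since $p>3$, \eqref{loc} and \eqref{ring} give
\[
|f(x)|\lesssim\n f_2+\sum_k\rho_k^{1-\frac3p}\n\Omega_p\lesssim\n f_2+\n\Omega_p.
\]
If $r\geq1$, take $\rho=1/r$. On this ball $|\curl f|\leq2r|\Omega|$, so
\[
|f(x)|\lesssim r^{\frac12}\n f_2+r^{1-\frac1p}\sum_k\rho_k^{1-\frac2p}\n\Omega_p\lesssim r^{\frac12}\n f_2+r^{\frac1p}\n\Omega_p.
\]
These two bounds prove \eqref{w2}. For $r\geq1$ we may also take $\rho=1$ and $q=\frac{12}5$, which gives
\[
|f(x)|\lesssim\n f_2+\sum_k\rho_k^{\frac16}\n{\curl f}_{12/5}\lesssim\n f_{H^{5/4}}.
\]
Together with the bound for $r\leq1$, this proves \eqref{w3}. \qed

\subsection{Proof of Lemma \ref{Ltor}}

Let $P(t)=e^{-\kappa t\Lambda^{2\gamma}}$, and let $x^\perp g\in H^\infty$ be toroidal. The symbol of $P(t)$ is $C^1$ with bounded gradient. The Leibniz rule in the Fourier variable gives
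\[
P(t)(x_kg)=x_kP(t)g+2\kappa\gamma t\,\partial_k\Lambda^{2\gamma-2}P(t)g,\qquad k=1,2.
\]
If $\psi=\psi(r,z)$, then $(-\partial_2\psi,\partial_1\psi,0)=x^\perp\cH\Delta_h\psi$ by \eqref{divr}. Hence $P(t)(x^\perp g)=x^\perp S(t)g$, where
\[
S(t)=P(t)+2\kappa\gamma t\,\cH\Delta_h\Lambda^{2\gamma-2}P(t).
\]
Duhamel's formula for $x^\perp\varphi$ becomes
\begin{equation}\label{duh}
\varphi(t)=S(t)\varphi(0)+\int_0^tS(t-\tau)h(\tau)\,d\tau.
\end{equation}
In $S(t)$ the operator $\cH$ stands to the left of the Fourier multipliers, and these commute with $\dv$. So item (2) follows from \eqref{duh}, \eqref{H} and Lemma \ref{Lheat}(2).

Formula \eqref{duh} also says that $\varphi=\varphi_1+\cH\varphi_2$, where
\begin{align*}
\partial_t\varphi_1+\kappa\Lambda^{2\gamma}\varphi_1&=h,&\varphi_1(0)&=\varphi(0),\\
\partial_t\varphi_2+\kappa\Lambda^{2\gamma}\varphi_2&=2\kappa\gamma\Delta_h\Lambda^{2\gamma-2}\varphi_1,&\varphi_2(0)&=0.
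\end{align*}
Apply Lemma \ref{Lheat}(1) first to $\varphi_1$, and then to $\varphi_2$, using
\[
\n{\Delta_h\Lambda^{2\gamma-2}\varphi_1}_{H^{\sigma-\gamma}}\lesssim\n{\varphi_1}_{H^{\sigma+\gamma}}.
\]
Since $\gamma\geq\frac54$, item (1) follows from \eqref{H}. \qed

\subsection{Proof of Lemma \ref{Lpos}}

The case $\alpha=0$ is trivial. For $\alpha=1$ the first inequality follows by integration by parts. Moreover $L_1=-\Delta-\frac2r\partial_r$, so
\[
\int|\Omega|^{p-2}\Omega\,L_1\Omega=(p-1)\int|\Omega|^{p-2}|\nabla\Omega|^2+\frac{4\pi}p\int_\R|\Omega(0,z)|^pdz\geq0.
\]
Write $e^{\tau\Delta}w=x^\perp\Omega_\tau$. The case $\alpha=1$ shows that $\n{e^{\tau\Delta}w}_p\leq\n w_p$ and $\n{\Omega_\tau}_p\leq\n\Omega_p$. For $0<\alpha<1$ there is $c_\alpha>0$ such that
\[
\Lambda^{2\alpha}w=c_\alpha\int_0^\infty(w-e^{\tau\Delta}w)\frac{d\tau}{\tau^{1+\alpha}},\qquad L_\alpha\Omega=c_\alpha\int_0^\infty(\Omega-\Omega_\tau)\frac{d\tau}{\tau^{1+\alpha}}.
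\]
By H\"older's inequality, $\int|\Omega|^{p-2}\Omega(\Omega-\Omega_\tau)\geq0$ for each $\tau$, and likewise for $w$. \qed

\end{document}
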